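# On the Observability of Entropic Forces and the Origin of Gravity

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The equation $T\,dS/dx=F$ cannot establish that gravity is entropic. We determine what can be established by arbitrary quantum experiments on bodies that interact through a finite thermal medium. At fixed temperature, the complete data either fix the entropy change $\Delta S$ between two positions $a,b$ or leave it arbitrary, and we give the exact criterion. An entropy change always leaves a trace, however slowly the bodies move. The least possible deviation from a fundamental force, measured in probability, is $\Delta S^2/[\Delta S^2+(\sqrt{C_a}+\sqrt{C_b})^2]$, where $C_a,C_b$ are the heat capacities of the medium. For local media with finite specific heat, a trace survives at infinite size. A semiclassical Schwarzschild black hole saturates the finite-time version of the bound at leading order.

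INTRODUCTION

Horizon thermodynamics suggests that gravity may be an entropic force[1,2]. Porcelli and Scibona[3] argued that recovering Newton's law from $T\,dS/dx=F$ cannot confirm this, since the entropy change may equally be an effect of the force. Later work turned to quantum coherence, which was claimed to exclude entropic gravity[4]. That claim was disputed[5], and nearly coherent models were built[6,7]. Some microscopic models even become indistinguishable from graviton exchange, and their authors ask whether this is an artifact of the non-relativistic limit[7].

In this paper we treat general thermal media, with no weak-coupling, Markov or adiabatic approximation. We (i) find all the entropy functions compatible with all experiments on the bodies, which shows exactly when the ambiguity of ref. [3] persists, and (ii) find the exact minimum of the deviation between an entropic force and a fundamental one. We then (iii) give a finite-time bound that involves only the heat capacity within causal reach of the bodies, which answers the question of ref. [7] for a class of lattice media with finite propagation speed. Finally, (iv) we illustrate the results semiclassically with a black hole in a cavity.

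THEORETICAL BACKGROUND

*Thermodynamics of a mediated force.*

We set $\hbar=k_B=1$ and $\beta=1/T$. Let $x$ be the configuration of some test bodies, for instance the distance between two masses. The *medium* is everything that transmits the force, including its heat bath. It has a Hilbert space of finite but arbitrary dimension and a Hamiltonian $H_x$, smooth in $x$. Its equilibrium state, entropy and heat capacity are

$$\rho_x=e^{\beta(\Phi_x-H_x)},\qquad S_x=-\mathrm{Tr}\,\rho_x\ln\rho_x,\qquad C_x=\beta^2\,\mathrm{Var}_x(H_x), \tag{1}$$

where $\Phi_x=E_x-TS_x$ is the free energy. Thus $S_x$ and $C_x$ are the mean and the variance of $-\ln\rho_x$. With $f=-\partial_xH_x$, the force and its entropic part are

$$F=\langle f\rangle=-\partial_x\Phi=-(\partial_xE)_T+F_S,\qquad F_S=T(\partial_xS)_T=T(\partial_TF)_x=\beta\,\mathrm{Cov}(H,f). \tag{2}$$

For gravity, $\Phi_x$ is Newton's potential energy. We write $\Delta S=S_b-S_a$ for two configurations $a,b$, and likewise for other quantities.

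*Experiments on test bodies.*

A *run* starts with the bodies at some $x_0$ and the medium in the state $\rho_{x_0}$. The coupling is $\int dx\,|x\rangle\langle x|\otimes H_x$. The experimenter may apply any operations and measurements to the bodies and to auxiliary systems, but has no direct access to the medium. In particular, the bodies may be steered along any piecewise continuous path, or any superposition of such paths.

Two media at the same temperature are *equivalent* if they give the same outcome probabilities in every run. The *fundamental force* with the same force law is obtained by replacing $H_x$ with the number $\Phi_x$. The *deviation* $D$ of a medium is the supremum, over runs and events, of the difference between the probabilities given by the medium and by this fundamental force.

*Interferometry and work.*

We use the known interferometric measurement of work[9]. Fix any path from $a$ to $b$, of duration $\tau$, and let $U$ be the evolution of the medium along it. Let $|m\rangle$ and $|n'\rangle$ be eigenbases of $H_a$ and $H_b$, with energies $E_m,E'_n$ and thermal probabilities $p_m,q_n$. Put

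$$B_{mn}=|\langle n'|U|m\rangle|^2,\qquad \sigma_{mn}=\ln(p_m/q_n)=\beta(E'_n-E_m-\Delta\Phi). \tag{3}$$

Every row and column of $B$ sums to one, and $T\sigma$ is the dissipated work[10].

Prepare a clock in a uniform superposition of $J$ orthogonal states, and let state $j$ trigger the departure at a time $t_j\in[0,t_*]$. In every branch the bodies are at $b$ at time $t_*+\tau$, and the medium has evolved by

$$U_j=e^{-iH_b(t_*-t_j)}\,U\,e^{-iH_at_j}.$$

Multiply branch $j$ by the known phase $e^{-i\Delta\Phi\,t_j}$, and test whether the clock is in its initial state. The test fails with probability

$$P=1-\sum_{mn}p_mB_{mn}\Big|\frac1J\sum_je^{iT\sigma_{mn}t_j}\Big|^2. \tag{4}$$

For the fundamental force $\sigma=0$, and the test never fails.

RESULTS

*What the test bodies determine.*

Let $V_x=H_x-H_a$ and $V_x(t)=e^{iH_at}V_xe^{-iH_at}$. Let $\mathcal A$ be the $*$-algebra generated by the identity and all the $V_x(t)$. By the structure theorem for finite-dimensional $*$-algebras, the Hilbert space splits into *sectors*, $\bigoplus_k\mathcal H_k\otimes\mathcal K_k$, such that $\mathcal A$ consists of all operators $\bigoplus_kA_k\otimes1$.

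The derivation $i[H_a,\cdot\,]$ preserves $\mathcal A$, and every derivation of such an algebra is inner. Hence $H_a$ is an element of $\mathcal A$ plus an operator commuting with $\mathcal A$. Since $V_x\in\mathcal A$,

$$H_x=\bigoplus_k\,(h_{k,x}\otimes1+1\otimes K_k). \tag{5}$$

By moving constants between the two terms, we normalize $\mathrm{Tr}\,e^{-\beta K_k}=1$. We call $\bigoplus_kh_{k,x}$ the *core* of the medium. Its free energy is $\Phi_x$. If $S^0_x$ is its entropy and $s_k$ is the entropy of the state $e^{-\beta K_k}$, then

$$S_x=S_x^0+\sum_ks_k\,w_k(x),\qquad w_k(x)=\mathrm{Tr}\,e^{\beta(\Phi_x-h_{k,x})}. \tag{6}$$

No run depends on the $K_k$. Indeed, the initial state and the evolution are block diagonal, and in each block the factor $\mathcal K_k$ decouples and has unit trace. By changing $\mathcal K_k$ and $K_k$, we can therefore give each $s_k$ any non-negative value and obtain an equivalent medium.

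We now show that no other freedom exists. Consider a superposition of two paths. One stays at $a$. The other leaves $a$ only during disjoint intervals $[t_j,t_j+\epsilon_j]$, which it spends at $x_j$. Their interference measures the expectation in $\rho_a$ of the time-ordered product of the operators $e^{iH_a(t_j+\epsilon_j)}e^{-iH_{x_j}\epsilon_j}e^{-iH_at_j}$. Differentiating once in each $\epsilon_j$ at zero gives, up to a factor $(-i)^r$,

$$\mathrm{Tr}\,\rho_a\,V_{x_r}(t_r)\cdots V_{x_1}(t_1),\qquad 0<t_1<\dots<t_r. \tag{7}$$

These functions are entire in the times. Equivalent media thus have the same functions (7) for all times, in any order.

Since $\rho_a$ has full rank, a polynomial $Q$ in the $V_x(t)$ vanishes if and only if $\mathrm{Tr}\,\rho_aQ^\dagger Q=0$, a condition that involves only the functions (7). So, for an equivalent medium $H'_x$, the map $V_x(t)\mapsto V'_x(t)$ extends to a $*$-isomorphism $\mathcal A\to\mathcal A'$ that preserves expectations.

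Such an isomorphism is a relabelling of the sectors followed by a unitary map on each $\mathcal H_k$. Because it preserves expectations, it carries $e^{\beta(\Phi_a-h_{k,a})}$ to $e^{\beta(\Phi'_a-h'_{k,a})}$. It also carries $V_x$ to $V'_x$. The two cores therefore coincide, up to unitary equivalence and one additive constant.

In conclusion, the entropy functions compatible with all runs are exactly those of Eq. (6), with arbitrary $s_k\ge0$. Since $\sum_k\Delta w_k=0$, only two cases occur:

(a) if $w_k(a)=w_k(b)$ for every $k$, the runs determine $\Delta S$ uniquely;

(b) otherwise, every real value of $\Delta S$ is compatible with them.

When the $H_x$ commute, $V_b$ is a number $v_k$ on each sector, and $w_k(b)/w_k(a)=e^{\beta(\Delta\Phi-v_k)}$. Case (b) then holds, unless $H_b-H_a$ is a multiple of the identity.

Suppose instead that the differences $E_m-E_l$ ($m\ne l$) are all distinct and that $V_b$ has no vanishing off-diagonal element. The Fourier components of $V_b(t)$ then give every $|m\rangle\langle l|$ with $m\neq l$, so there is a single sector. Case (a) thus holds for an open and dense set of pairs $(H_a,H_b)$.

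*The least trace of an entropy change.*

Let $\Delta S\neq0$. In Eq. (4) take $t_j=j\delta$, choosing $\delta>0$ so that $e^{iT\sigma_{mn}\delta}=1$ only when $\sigma_{mn}=0$. As $J\to\infty$,

$$P\to1-\kappa,\qquad \kappa=\sum_{\sigma_{mn}=0}p_mB_{mn}, \tag{8}$$

and hence $D\ge1-\kappa$.

Consider the two probability distributions $p_mB_{mn}$ and $q_nB_{mn}$ on the pairs $(m,n)$. Under the first, $-\ln p_m$ has mean $S_a$ and variance $C_a$. Under the second, $-\ln q_n$ has mean $S_b$ and variance $C_b$. On the event $\sigma=0$ the two distributions coincide, and so do the two variables. If $\kappa>0$, call their common conditional mean $\bar s$. The Cauchy–Schwarz inequality for the covariance with the indicator of this event gives

$$\kappa\,|\bar s-S_x|\le\sqrt{C_x\,\kappa(1-\kappa)},\qquad x=a,b. \tag{9}$$

Adding the two inequalities, $|\Delta S|\le(\sqrt{C_a}+\sqrt{C_b})\sqrt{(1-\kappa)/\kappa}$. Therefore

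$$D\ \ge\ 1-\kappa\ \ge\ D_0=\frac{\Delta S^2}{\Delta S^2+(\sqrt{C_a}+\sqrt{C_b})^2}, \tag{10}$$

which also holds trivially when $\kappa=0$. The path was arbitrary, so slow transport does not avoid this bound.

The bound cannot be improved. To show this, we turn the extremal three-point distributions of ref. [11] into a medium. Fix any $\Phi_x$, a number $0<\eta<1$, and a smooth function $0<y_x<1$. Take three fixed eigenspaces, of dimensions $g_0,g_1,g_2$, with energies

$$\Phi_x-T\ln(r_\ell/g_\ell),\qquad (r_0,r_1,r_2)=\big(1-\eta,\ \eta(1-y_x),\ \eta y_x\big), \tag{11}$$

where $T$ is the fixed working temperature. The free energy is $\Phi_x$, and level $\ell$ has probability $r_\ell$. The level is conserved during any run, and level $0$ acts exactly as the fundamental force. Thus $D\le\eta$.

Define $L_a,L_b$ by $g_1/g_0=e^{-L_a}\eta/(1-\eta)$ and $g_2/g_0=e^{L_b}\eta/(1-\eta)$. Up to a common constant, the values of $-\ln\rho_x$ on the three levels are $0$, $-L_a-\ln(1-y_x)$ and $L_b-\ln y_x$. Hence

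$$S_x=\text{const}+\eta\big[(L_a+L_b)y_x-y_x\ln y_x-(1-y_x)\ln(1-y_x)\big]. \tag{12}$$

As $y_a\to0$ and $y_b\to1$,

$$\Delta S\to\eta(L_a+L_b),\qquad C_a\to\eta(1-\eta)L_a^2,\qquad C_b\to\eta(1-\eta)L_b^2. \tag{13}$$

For $L_a,L_b\ge0$, not both zero, these limits give $D_0=\eta$. Integer dimensions approximate any such $L_a,L_b$. Thus Eq. (13) reaches every $\Delta S>0$ and every pair $C_a,C_b$ not both zero. For $\Delta S<0$, exchange $a$ and $b$.

In conclusion, for any force law, every medium has $D\ge D_0$, and there are media for which $(\Delta S,C_a,C_b,D)$ is arbitrarily close to any such prescribed $(\Delta S,C_a,C_b,D_0)$.

The construction gives more. By a suitable choice of $y_x$, Eq. (12) realizes, up to a constant, any smooth entropy profile whose range is smaller than $\eta(L_a+L_b)$. This includes the purely entropic Newton force, $S_x=\text{const}-\beta\Phi_x$, on any region where $\Phi_x$ is bounded. Moreover, adding the medium (11) with $\Phi_x=0$ to any other medium changes its entropy by an arbitrary bounded smooth function, and its outcome probabilities by at most $\eta$. So, without a restriction such as a bound on the heat capacity, no fixed finite number of runs can estimate $\Delta S$, even in case (a).

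*Runs of finite duration.*

Assume now time-reversal invariance, meaning that the $H_x$ are real in a common basis. We choose real eigenvectors. The reversed path gives the transpose of $U$, and hence the same $B_{mn}$.

Perform the test (4) with $J=2$, in the direction $a\to b$ or $b\to a$ with equal probability. Choose the delay between the two departures as $\beta|u|$, where $u$ is drawn from the density $\mathrm{sech}(\pi u)$. The mean delay is about $0.37\beta$. From now on $P$ is the averaged failure probability. Since $\int du\,\mathrm{sech}(\pi u)\cos(\sigma u)=\mathrm{sech}(\sigma/2)$,

$$1-2P=\sum_{mn}\frac{p_m+q_n}{2}B_{mn}\,\mathrm{sech}\frac{\sigma_{mn}}2=\sum_{mn}B_{mn}\sqrt{p_mq_n}\equiv\cos\theta, \tag{14}$$

so that $P=\sin^2(\theta/2)$, with $0\le\theta<\pi/2$.

Let $O$ be any Hermitian operator independent of $x$. It will later be the energy of the distant part of the medium. Put $C_x(O)=\beta^2\mathrm{Var}_x(H_x-O)$ and $W=Ue^{iH_a\tau}$, and define

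$$\psi=W\sqrt{\rho_a}\,W^\dagger,\qquad \phi=\sqrt{\rho_b},$$

$$X=\beta W(H_a-\Phi_a-O)W^\dagger,\qquad Y=\beta(H_b-\Phi_b-O). \tag{15}$$

In the Hilbert–Schmidt product, $\psi$ and $\phi$ are unit vectors with overlap $\cos\theta$. With $\bar Y=\mathrm{Tr}\,\phi Y\phi=S_b-\beta\langle O\rangle_b$, we have

$$|\mathrm{Tr}\,\psi Y\phi-\bar Y\cos\theta|=|\mathrm{Tr}\,(\psi-\phi\cos\theta)(Y-\bar Y)\phi|\le\sqrt{C_b(O)}\,\sin\theta. \tag{16}$$

In the same way, with $\bar X=\mathrm{Tr}\,\psi X\psi=S_a-\beta\langle O\rangle_a$,

$$|\mathrm{Tr}\,\psi X\phi-\bar X\cos\theta|\le\sqrt{C_a(O)}\,\sin\theta. \tag{17}$$

The difference between the two traces is

$$\mathrm{Tr}\,\psi(Y-X)\phi=\sum_{mn}B_{mn}\sqrt{p_mq_n}\,\sigma_{mn}+\beta\,\mathrm{Tr}\,\psi(WOW^\dagger-O)\phi. \tag{18}$$

The last term has modulus at most $\beta\|[W,O]\|$. Under the probabilities $B_{mn}\sqrt{p_mq_n}/\cos\theta$, both $e^{\sigma/2}$ and $e^{-\sigma/2}$ have mean $1/\cos\theta$. By Jensen's inequality, the mean of $\sigma$ then has modulus at most $\ln(1+\tan^2\theta)\le\tan\theta$. Combining Eqs. (16–18),

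$$\big|\Delta S-\beta\Delta\langle O\rangle\big|\le\Big(1+\sqrt{C_a(O)}+\sqrt{C_b(O)}\Big)\tan\theta+\frac{\beta\|[W,O]\|}{\cos\theta}. \tag{19}$$

In conclusion, taking $O=0$, every time-reversal invariant medium obeys, for every path,

$$P\ \ge\ \sin^2\left(\frac12\arctan\frac{|\Delta S|}{1+\sqrt{C_a}+\sqrt{C_b}}\right). \tag{20}$$

For large heat capacities the right side is asymptotic to $D_0/4$. Two branches and a delay of one thermal time thus come within a factor of four of the bound (10).

The coefficient of the heat capacities in Eq. (20) is optimal. Take two fixed eigenspaces with dimensions in a large ratio $e^L$, and probabilities $(1\pm\sin\theta)/2$ that are exchanged between $a$ and $b$. Then Eq. (14) holds, with $|\Delta S|=L\sin\theta$ and $\sqrt{C_a}+\sqrt{C_b}=L\cos\theta$.

*Media with a finite propagation speed.*

The bounds (10) and (20) vanish for an infinite heat bath, but Eq. (19) remains useful. Let the medium be a spin system on a box in $\mathbb Z^d$, with $H_x=\sum_zh_z+V_x$, and let $O_R=\sum_{|z|>R}h_z$. We assume the following, uniformly in the size of the box and in $x\in[a,b]$, where the paths now lie.

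(A) *Locality.* Each $h_z$ acts within a fixed distance of $z$. The operators $V_x$ and $f$ act within a fixed distance of the origin. All have bounded norms.

(B) *Finite specific heat.* $C_x(O_R)\le\gamma R^d$ for $R\ge1$.

(C) *Localized energy change.* $|\partial_x\langle O_R\rangle_x|\to0$ as $R\to\infty$.

Conditions (B) and (C) follow from exponential clustering of thermal correlations, which holds above a size-independent temperature[12]. They are weaker than it, since (C) requires no rate of decay. Conditions (A) and (C) keep $\Delta S$ and $F_S$ bounded as the box grows.

By (A), the Lieb–Robinson theorem[13] gives size-independent constants $c,\lambda,v>0$ such that

$$\|[h_z,A(t)]\|\le c\,e^{-\lambda(|z|-v|t|)} \tag{21}$$

for $A=V_x$ or $f$, evolved with any of the $H_x$. Take $R=v'\tau$ with $v'>v$. The operator $W$ is the time-ordered exponential of $-i\int_0^\tau V_{x(t)}(t-\tau)\,dt$, so

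$$\|[W,O_R]\|\le\int_0^\tau\|[V_{x(t)}(t-\tau),O_R]\|\,dt\le c\,\tau\sum_{|z|>v'\tau}e^{-\lambda(|z|-v\tau)}. \tag{22}$$

This tends to zero as $\tau\to\infty$, and so does $\Delta\langle O_R\rangle$, by (C). Using (B) and $1/\cos\theta\le1+\tan\theta$ in Eq. (19), we find

$$\tan\theta\ge\frac{|\Delta S|-o(1)}{1+o(1)+2\sqrt{\gamma(v'\tau)^d}}.$$

Since $v'>v$ is arbitrary, a time-reversal invariant medium obeys

$$\tau^dP\ \ge\ \frac{\Delta S^2}{16\,\gamma v^d}-o(1), \tag{23}$$

uniformly in its size and in the shape of the path.

A similar bound holds for the force noise on bodies at rest, with no need for time reversal. Fix $x$, and let $\bar f=\int ds\,\chi(s)f(s\tau)$, where $\chi\ge0$ is smooth, is supported in $[-1,1]$ and has unit integral. We use the Kubo–Mori covariance

$$(A;B)=\int_0^1ds\,\mathrm{Tr}\,\rho^{1-s}A\rho^sB-\langle A\rangle\langle B\rangle. \tag{24}$$

For Hermitian operators, evaluation in the energy basis gives $0\le(A;A)\le\mathrm{Var}\,A$, $(H;B)=\mathrm{Cov}(H,B)$ and $\beta(A;[H,B])=\langle[A,B]\rangle$. Duhamel's formula gives $\beta(O;f)=\partial_x\langle O\rangle$.

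By Eq. (2) and energy conservation, $F_S=\beta(H-O;\bar f)+\beta(O;\bar f)$. Apply Cauchy–Schwarz to the first term. In the second, use $\frac{d}{dt}\beta(O;f(t))=i\langle[O,f(t)]\rangle$. The result is

$$|F_S|\le\sqrt{C_x(O)\,\mathrm{Var}\bar f}+|\partial_x\langle O\rangle|+\tau\max_{|t|\le\tau}\|[O,f(t)]\|. \tag{25}$$

With $O=O_R$ as before, the last two terms tend to zero, and

$$\tau^d\,\mathrm{Var}\bar f\ \ge\ \frac{F_S^2}{\gamma v^d}-o(1). \tag{26}$$

Let $\nu(\omega)$ be the part of the variance of $f$ carried by frequencies of modulus at most $\omega$, so that $\mathrm{Var}\bar f=\int|\hat\chi(\omega\tau)|^2d\nu(\omega)$. Pass to infinite size along any sequence of boxes for which $F_S$ and the measures $d\nu$ converge. Since $|\hat\chi(y)|^2\le c'(1+y)^{-d-1}$ for $y\geq0$, integration by parts gives

$$\mathrm{Var}\bar f\le c'(d+1)\int_0^\infty(1+y)^{-d-2}\,\nu(y/\tau)\,dy.$$

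If $\nu(\omega)=o(\omega^d)$ at small $\omega$, dominated convergence gives $\tau^d\,\mathrm{Var}\bar f\to0$, and Eq. (26) forces $F_S=0$.

In conclusion, in an infinite medium satisfying (A–C),

$$F_S\ne0\quad\Longrightarrow\quad\limsup_{\omega\to0}\ \nu(\omega)/\omega^d>0. \tag{27}$$

*The black hole case.*

This subsection is a leading-order semiclassical illustration, and the results above do not depend on it. In Planck units, consider a black hole of mass $M$ in a spherical cavity of radius $r_c$. With $\alpha(r)=\sqrt{1-2M/r}$ and $\alpha_c=\alpha(r_c)$, its thermodynamics at the wall is[14]

$$E=r_c(1-\alpha_c),\quad S=4\pi M^2,\quad T=\frac1{8\pi M\alpha_c},\quad C=8\pi M^2\,\frac{r_c-2M}{3M-r_c}, \tag{28}$$

and it is locally stable for $2M<r_c<3M$.

Hang a small mass $m_0$ from the wall, at proper depth $x$ and radius $r$. To first order in $m_0$ it adds $m_0\alpha(r)/\alpha_c$ to the free energy. The induced shift of $M$ does not contribute, because $E-TS$ is stationary in $M$. Hence $F=m_0M/(r^2\alpha_c)$. At $x=0$ we have $d\ln F/d\ln M=(r_c-M)/(r_c-2M)$ and $d\ln T/d\ln M=(3M-r_c)/(r_c-2M)$, so Eq. (2) gives

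$$\frac{F_S}{F}=\frac{r_c-M}{3M-r_c}. \tag{29}$$

As $r_c\to2M$ we recover $(\partial_xE)_T=0$ and $\partial_xS=2\pi m_0$, the relations used in refs. [1,3]. At any larger radius the force also has an energetic part. A similar restriction to the near-horizon region was found by other methods in ref. [15].

Now lower the mass slowly, at constant $M$. Since $\partial_T\Delta\Phi=-\Delta S$, a thermal fluctuation $\delta E$ of the black hole changes the work by $-\Delta S\,\delta E/C$. With $\langle\delta E^2\rangle=T^2C$, this gives $\langle\sigma^2\rangle\simeq\Delta S^2/C$. For $C\gg1+\Delta S^2$, Eq. (14) yields

$$P\simeq\frac{\Delta S^2}{16\,C}. \tag{30}$$

The mass fluctuations alone therefore saturate Eq. (20) at leading order. In this approximation $M$ is also a conserved label whose distribution depends on $x$, so the horizon entropy plays the role of the undetermined $s_k$ in Eq. (6).

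DISCUSSION AND CONCLUSIONS

An entropy change can remain undetermined by every run, as Eq. (6) shows, and yet it can never be hidden completely, as Eq. (10) shows. These statements are compatible because a loss of coherence may have other causes. A null result in the interferometer bounds $\Delta S^2/C$, whereas a positive result does not by itself prove an entropic origin.

*The ambiguity of the entropic interpretation.*

Ref. [3] concerns the static force law, and ref. [16] finds the temperature and entropy functions compatible with that law. In ref. [17] it is argued that the trajectories of an open system do not specify heat, while ref. [18] studies what can be recovered from its reduced states. Eq. (6) covers all quantum experiments on the bodies at one temperature. It extends the conclusion of ref. [3] to all of them for commuting media, and shows that, with exact data, this conclusion fails for generic quantum media.

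The algebraic method is related to quantum system identification[19]. The term $\sum_ks_kw_k$ has the form of the central ambiguity of entanglement entropy and of the holographic area term[20].

*Coherence and entropic gravity.*

In ref. [4], a position-dependent entropy is held to conflict with neutron experiments. Eqs. (10–13) give the exact strength of any such argument for an isothermal medium. A neutron displaced by $10\,\mu$m has $\Delta S=2\pi m_0\Delta x\approx3\times10^{11}$. If $C$ is of the order of the Earth's area in Planck units, about $2\times10^{84}$, then $D_0\approx10^{-62}$. These values of $\Delta S$ and $C$ alone imply no observable decoherence.

In ref. [8], a minimal noise is derived for time-local, Galilean-invariant models in which gravity does not entangle. Our bounds follow from the entropy change instead, and apply also to entangling and non-Markovian media.

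In refs. [6,7], coherence is recovered in limits of particular models. Eq. (10) shows that, for Hamiltonian thermal media at fixed $\Delta S\neq0$, the limit $D\to0$ requires a diverging heat capacity. Eqs. (23) and (27) show that enlarging the medium is not enough when the propagation speed is finite. In particular, the graviton vacuum has a strain noise spectrum proportional to $|\omega|$[21], and hence a tidal force noise with $\nu\propto\omega^6$. By Eq. (27), no three-dimensional medium satisfying (A–C) with $F_S\ne0$ reproduces it. We have not proved the corresponding statement for continuum field theories, or for long-range couplings such as those of ref. [7].

*Related inequalities.*

The moment estimate behind Eq. (10) is the tight total-variation bound of ref. [11], and Eqs. (16,17) parallel the same author's Hellinger bound. Static bounds on entropy differences in terms of heat capacity appear in ref. [22]. What is added here is their conversion into probabilities measured on the bodies alone, for arbitrary paths, together with optimality over all runs and the localized form (19).

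Eq. (25) is a finite-time bound of Mazur's type, and such bounds have been combined with locality before[23]. The exponent $d$ in Eq. (26) agrees with the ballistic case of the relaxation-overlap inequality[24], obtained there from hydrodynamic and monotonicity assumptions that we do not need.

In conclusion, these results do not decide whether gravity is entropic. They show when the motion of bodies determines the entropy of the medium, and they fix the least departure from a fundamental force that an entropic origin must produce.
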